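\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\A{\mathbf{A}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\g{\mathfrak{g}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Eis{\operatorname{Eis}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\ori{\operatorname{or}}
\newcommand\gl{\operatorname{gl}}
\newcommand\catLieC{\mathcal{C}at_{\mathcal{L}ie^{\mathrm{C}}}}

\title[Jacobi diagrams and modular forms]{Jacobi diagrams and modular forms on the moduli spaces of curves}
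\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The module $\A(0,-)$ over the category of Jacobi diagrams in handlebodies is built from connected Jacobi diagrams, and the linear forms on these diagrams are the weight systems of finite type invariants. By a theorem of Vogel, Lie algebras do not produce all weight systems. We prove that modular forms do. Every weight system of loop order $g\ge2$ is given by the leading coefficients of a canonical Teichm\"uller modular form of genus $g$ and determinant weight $14$. Gluing legs corresponds to taking residues at the boundary of moduli space. Siegel cusp forms give only weight systems attached to simply laced Lie algebras. We deduce that Jacobi diagrams embed into the twisted homology of handlebody groups and mapping class groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

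\section{Introduction}

Habiro and Massuyeau \cite{HM} extended the Kontsevich invariant to a functor with values in the completion of a category $\A$ of Jacobi diagrams in handlebodies. Katada \cite{Katada} related $\A$-modules to modules over the PROP $\catLieC$ of Casimir Lie algebras \cite{HV}, and studied the module $\A(0,-)$. The corresponding module $\catLieC(0,-)$ consists of the spaces of open Jacobi diagrams. These spaces are still unknown, and the linear forms on them, called weight systems, are equivalent to rational finite type invariants \cite{Kontsevich, BN}.

A basic question is where weight systems come from. Bar-Natan \cite{BN} conjectured that they all come from Lie algebras. Vogel \cite{Vogel} showed that even semisimple Lie superalgebras do not suffice. Holomorphic symplectic manifolds are another source \cite{RW}.

Chan, Galatius and Payne \cite{CGP1, CGP2} identified the top weight cohomology of the moduli space of curves with the cohomology of a graph complex. Hainaut and Petersen \cite{HP} showed that this cohomology injects into that of the handlebody group. The graphs in these works are oriented by ordering their edges. Jacobi diagrams obey a different sign rule, and the resulting spaces are different.

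We show that the Hodge line bundle converts one sign rule into the other, and that all weight systems then come from modular forms. We work over $\C$.

\subsection{Weight systems and Teichm\"uller modular forms}

Let $X_{g,n}=\overline{\M}_{g,n}$ be the moduli stack of stable curves. Write $D$ for its boundary, $\omega$ for its canonical bundle, $\E$ for the Hodge bundle, and $\lambda=\det\E$. A \emph{Teichm\"uller modular form} of genus $g$ and weight $(k,h)$ is a section of $S^k\E\otimes\lambda^h$ on $X_{g,0}$ (cf.\ \cite{Ichikawa}).

A trivalent graph $\Gamma$ determines a stable curve $C_\Gamma$, its \emph{graph curve}, with a projective line for each vertex and a node for each edge. The smoothing parameters $q_e$ of the nodes are coordinates at $C_\Gamma$. A form which vanishes on $D$ is divisible by $\prod_e q_e$, and we call the coefficient of this monomial its \emph{leading coefficient} at $\Gamma$. It is normalized by means of the Mumford form.

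Let $B_{g,k}$ be the space of connected Jacobi diagrams with $g$ loops and $k$ unlabeled legs. For $k\ge1$, its dual is the $g$-loop part of the space of primitive weight systems of knots of degree $g+k-1$.

\begin{theorem}[see Corollary \ref{cor:knots}]\label{thm:A}
Let $g\ge2$ and $k\ge0$, and let $h\ge14$ be even. The leading coefficients of a Teichm\"uller modular form of weight $(k,h)$ which vanishes on $D$ form a weight system on $B_{g,k}$. Every weight system on $B_{g,k}$ arises in this way, from a unique form in a canonical subspace.
\end{theorem}

For labeled legs the correspondence also respects gluing, which gives the composition in $\catLieC$. Let $J_{g,n}$ be the space of connected Jacobi diagrams with $g$ loops and $n$ labeled legs.

\begin{theorem}[see Theorems \ref{thm:main} and \ref{thm:gluing}]\label{thm:B}
For $2g-2+n>0$, there is a canonical subspace
\[
\Eis_{g,n}\subset H^0(X_{g,n},\omega(D)\otimes\lambda)
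\]
which is mapped isomorphically onto $J_{g,n}^*$ by taking residues at graph curves. The residue maps along boundary divisors preserve these subspaces, and they are dual, up to sign, to the gluing of two legs.
\end{theorem}

Thus any metric Lie algebra determines canonical forms on all the stacks $X_{g,n}$ which factorize at the boundary (Corollary \ref{cor:Lie}).

\subsection{Siegel modular forms and Lie algebras}

Siegel modular forms pull back to Teichm\"uller modular forms. They need not vanish on $D$, but they still define weight systems (Section \ref{sec:Res}).

\begin{theorem}[see Theorem \ref{thm:Siegel}]\label{thm:C}
Let $F$ be a Siegel cusp form of degree $g\ge2$ and weight $(k,h)$, with $h$ even. The weight system of $F$ is a sum over the simple Lie algebras $\g$ of types $A$, $D$, $E$ and rank $g$. The term of $\g$ is the full rank part of the weight system of $\g$, evaluated on the Fourier coefficient of $F$ at the root lattice of $\g$.
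\end{theorem}

Reversing the orientation of a knot acts on $B_{g,k}$ by $(-1)^k$. It is an open problem whether $B_{g,k}=0$ for all odd $k$. This vanishing is elementary for $g\le2$, and was proved for $g=3$ in \cite{MO} and for $g=4$ in \cite{Kuperberg}. Theorem \ref{thm:A} makes it a question about modular forms.

\begin{corollary}
Rational Vassiliev invariants distinguish some knot from its inverse if and only if, for some $g\ge2$ and some odd $k$, there is a Teichm\"uller modular form of weight $(k,14)$ which vanishes on $D$ and has a nonzero leading coefficient at some graph curve.
\end{corollary}

Such a form could not come from a Siegel modular form, because $-1\in\mathrm{Sp}_{2g}(\Z)$ forces Siegel forms of this weight to vanish. We do not decide whether it exists.

\subsection{Homology of handlebody groups and mapping class groups}

Let $V$ be a handlebody of genus $g$ with $n$ marked points on $\Sigma=\partial V$. Let $\HH_g^n\subset\Mod_g^n$ be the groups of orientation-preserving mapping classes of $V$ and of $\Sigma$ which fix these points. Set $H=H_1(\Sigma;\C)$, and let $L\cong H^1(V;\C)$ be the kernel of $H\to H_1(V;\C)$. Then $S^kL\otimes\Lambda^gL$ is a value of a polynomial $\A$-module, the type of coefficient proposed in \cite[Section 7]{Katada}.

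\begin{theorem}[see Corollary \ref{cor:homology}]\label{thm:D}
Abelian cycles of meridian twists define injective maps
\[
J_{g,n}\to H_{3g-3+n}(\HH_g^n;\Lambda^gL),\qquad
B_{g,k}\to H_{3g-3}(\HH_g^0;S^kL\otimes\Lambda^gL)\quad(g\ge2).
\]
They remain injective after passing to $\Mod_g^n$ and replacing $L$ by $H$.
\end{theorem}

\begin{remark}
The main external inputs are Deligne's mixed Hodge theory \cite{Deligne} and the description of top weight cohomology in \cite{CGP1, CGP2}. The genus zero case of Theorem \ref{thm:B} is classical \cite{Getzler}. The relation between marked points and twisted coefficients in top weight is studied in \cite{BCGY, HP}. That current algebra correlators produce Lie algebra weights goes back to \cite{FK} and is familiar in string theory. Codogni \cite{Codogni} attached Teichm\"uller modular forms to holomorphic vertex algebras. We have not found the statements above in the literature.
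\end{remark}

\subsection{Outline}
In Section \ref{sec:cycles}, we turn Jacobi diagrams into cycles of the handlebody group, and use them to attach a weight system to a modular form. Section \ref{sec:log} collects what we need about logarithmic forms. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} are proved in Section \ref{sec:lift}, and Theorem \ref{thm:C} in Section \ref{sec:Siegel}. Section \ref{sec:persp} lists some questions.

\section{Jacobi diagrams and the handlebody group}\label{sec:cycles}

In this section we construct the map from forms to weight systems. We assume $2g-2+n>0$ and put $d=3g-3+n$.

\subsection{The spaces $J^k_{g,n}$}

A \emph{$(g,n)$-graph} is a connected graph with first Betti number $g$ and $n$ labeled legs, whose vertices have valence at least $3$. Legs are half-edges, and do not belong to the set $E(\Gamma)$ of edges. A trivalent $(g,n)$-graph has $d$ edges. It is a \emph{Jacobi diagram} if a cyclic order is chosen at each vertex.

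Suppose that $\Gamma'$ has one $4$-valent vertex, with half-edges $a,b,c,f$, and that its other vertices are trivalent and cyclically ordered. Split the $4$-valent vertex into two vertices with cyclic orders $(a,b,e)$ and $(\bar e,c,f)$, joined by the edge $\{e,\bar e\}$. This gives a Jacobi diagram $\Gamma_1$, and the cyclic permutations of $a,b,c$ give $\Gamma_2$ and $\Gamma_3$. Contracting the new edge identifies each $H^1(\Gamma_i)$ with $H^1(\Gamma')$.

Let $J^k_{g,n}$ be the vector space generated by isomorphism classes of pairs $(\Gamma,x)$, where $\Gamma$ is a Jacobi diagram and $x\in S^kH^1(\Gamma;\C)$. The relations are linearity in $x$, the AS relation (reversing one cyclic order changes the sign), and the IHX relation
\[
(\Gamma_1,x)+(\Gamma_2,x)+(\Gamma_3,x)=0.
\]
Then $J^0_{g,n}=J_{g,n}$. For $n\geq1$, these spaces and the strut make up the connected part of $\catLieC(0,n)$. For $g\ge2$ we have
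\begin{equation}\label{eq:hair}
J^k_{g,0}\cong B_{g,k},
\end{equation}
where a leg attached to a directed edge becomes the class of that edge in $H^1(\Gamma)$; see \cite[Lemma 3.1]{Kuperberg}. Gluing two legs defines maps
\[
\gl:J_{g-1,n+2}\to J_{g,n},\qquad \gl:J_{g_1,n_1+1}\otimes J_{g_2,n_2+1}\to J_{g_1+g_2,n_1+n_2}.
\]

Put $\ori(\Gamma)=\det\Z^{E(\Gamma)}\otimes\det H^1(\Gamma;\Z)$. The following lemma is standard \cite{CV}; we include the proof to fix signs.

\begin{lemma}\label{lem:or}
A Jacobi diagram $\Gamma$ determines a generator $o(\Gamma)$ of $\ori(\Gamma)$, with the following properties.
\begin{enumerate}
\item It is invariant under isomorphisms and changes sign when one cyclic order is reversed. Relabeling the legs by $\rho\in\gpS_n$ multiplies it by the sign of $\rho$.
\item In an IHX relation, $o(\Gamma_i)=e_i\wedge o'$, where $e_i$ is the new edge and $o'\in\ori(\Gamma')$ does not depend on $i$.
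\item The assignment $o$ is compatible with gluing, up to a sign which depends only on the genera and on the labels of the legs.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices and direct the edges. The exact sequence
\[
0\to\Z\to C^0(\Gamma)\to C^1(\Gamma)\to H^1(\Gamma)\to0
\]
then gives a generator of $\ori(\Gamma)$. It changes sign if two vertices are exchanged or an edge is reversed.

List the half-edges in two ways. The first list goes vertex by vertex, with each triple in its cyclic order. The second goes edge by edge, tail before head, and ends with the legs $1,\dots,n$. Multiply the generator by the sign of the permutation relating the two lists. The result $o(\Gamma)$ is independent of the choices, and (1) is clear.

For (2), put the two new vertices first and make the same choices elsewhere. The first lists begin with $(a,b,e,\bar e,c,f)$ and its images under cyclic permutations of $a,b,c$. These permutations are even.

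For (3), use the same choices before and after gluing. The resulting signs depend only on the labels and on the numbers of vertices and edges.
\end{proof}

\subsection{Abelian cycles}

Identify $V$ with a thickening of a Jacobi diagram $\Gamma$, so that the legs end at the marked points. The edges give disjoint meridians, with commuting Dehn twists $T_e$, and they give an identification $L=H^1(\Gamma;\C)$. Twists about meridians act trivially on $L$. Write $o(\Gamma)=(e_1\wedge\dots\wedge e_d)\otimes\xi$, and set
\[
\alpha(\Gamma,x)=[T_{e_1},\dots,T_{e_d}]\otimes x\otimes\xi\ \in\ H_d(\HH^n_g;S^kL\otimes\Lambda^gL).
\]
The bracket denotes the fundamental class of the free abelian group generated by the twists.

\begin{lemma}\label{lem:alpha}
The map $\alpha$ is well defined on $J^k_{g,n}$.
\end{lemma}

\begin{proof}
Two identifications of $V$ with a thickening of $\Gamma$ differ by an element of $\HH^n_g$, and conjugation acts trivially on homology. So $\alpha(\Gamma,x)$ depends only on the isomorphism class of the pair. The AS relation follows from Lemma \ref{lem:or}(1).

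For IHX, let $A\cong\Z^{d-1}$ be generated by the twists about the meridians of $\Gamma'$. The $4$-valent vertex corresponds to a sphere with four holes or marked points. The lantern relation gives three meridians in this sphere, realizing $\Gamma_1,\Gamma_2,\Gamma_3$, whose twists satisfy $T_1T_2T_3\in A$.

Let $G$ be generated by $A$ and the $T_i$. Since $A$ is central in $G$, there is a product $H_1(G)\otimes H_{d-1}(A)\to H_d(G)$. By Lemma \ref{lem:or}(2), the sum of the three cycles is the image of
\[
\bigl([T_1T_2T_3]\cdot[A]\bigr)\otimes x\otimes\xi.
\]
This vanishes because $H_d(A)=0$.
\end{proof}

\subsection{The weight system of a form}\label{sec:Res}

Let $m$ be an odd integer, and let $s$ be a holomorphic section of $\omega\otimes S^k\E\otimes\lambda^m$ on the open stack $\M_{g,n}$.

A holomorphic differential is determined by its periods on the Lagrangian $L$. Hence these periods, divided by $2\pi i$, give an $\HH^n_g$-equivariant trivialization $\E\cong L^*\otimes\mathcal O$ over Teichm\"uller space. The line $\Lambda^gL^*$ has an integral generator $\xi^*$, unique up to sign. Since $m$ is odd, $(\xi^*)^m\mapsto\xi^*$ is a canonical isomorphism $(\Lambda^gL^*)^{\otimes m}\cong\Lambda^gL^*$.

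Thus $s$ is an invariant holomorphic form of top degree on Teichm\"uller space, with values in $(S^kL\otimes\Lambda^gL)^*$. It is closed, so it defines a class $[s]$ in the cohomology of $\HH^n_g$. We set
\[
\Res(s)=(2\pi i)^{-d}\,\langle[s],\alpha(-)\rangle\ \in\ (J^k_{g,n})^*.
\]

Now suppose that $s$ belongs to
\[
\Omega^{k,m}_{g,n}=H^0(X_{g,n},\omega(D)\otimes S^k\E\otimes\lambda^m).
\]
The trivialization of $\E$ extends over a neighborhood of $C_\Gamma$. At $C_\Gamma$ it is the isomorphism $\E|_{C_\Gamma}\cong H_1(\Gamma;\C)$ given by the residues $\res_e$ at the nodes. So we can write
\[
s=f(q)\,\frac{dq_{e_1}}{q_{e_1}}\wedge\dots\wedge\frac{dq_{e_d}}{q_{e_d}}\otimes(\xi^*)^m
\]
with $f$ holomorphic. We take $T_e$ to be the monodromy of a positive loop around $q_e=0$. The abelian cycle is then the torus $|q_e|=\epsilon$, and Cauchy's formula gives
\begin{equation}\label{eq:value}
\Res(s)(\Gamma,x)=f(0)(x).
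\end{equation}
In other words, $\Res(s)$ records the values of $s$ at the graph curves.

\section{Logarithmic forms on the moduli spaces of curves}\label{sec:log}

We first recall the top weight part of the space of logarithmic forms. Then we express coefficients in $\E$ by additional marked points.

\subsection{The top weight part}

A graph $\Gamma'$ as in the IHX relation defines a map $X_{0,4}\to X_{g,n}$, which we call an \emph{F-curve}. It passes through the graph curves of $\Gamma_1,\Gamma_2,\Gamma_3$. Order the edges of $\Gamma'$. The Poincar\'e residue then identifies the pullback of $\omega(D)$ with the bundle of $1$-forms on $X_{0,4}\cong\mathbb P^1$ with simple poles at these three points.

Consider a family of vectors $v_\Gamma\in\omega(D)|_{C_\Gamma}$, indexed by the trivalent $(g,n)$-graphs and invariant under isomorphisms. We call it \emph{balanced} if
\begin{enumerate}
\item[(a)] on every F-curve, the three values are those of a section, that is, the three residues sum to zero;
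\item[(b)] $v_\Gamma=0$ whenever $\Gamma$ has an edge which is a loop.
\end{enumerate}

\begin{lemma}[\cite{Deligne, CGP1, CGP2}]\label{lem:Deligne}
There are $\gpS_n$-stable subspaces $I_{g,n}\subset H^0(X_{g,n},\omega(D))$ with the following properties.
\begin{enumerate}
\item Evaluation at the graph curves maps $I_{g,n}$ isomorphically onto the space of balanced families.
\item The Poincar\'e residue along a boundary stratum $\prod_vX_{g_v,n_v}\to X_{g,n}$ maps $I_{g,n}$ into $\bigotimes_vI_{g_v,n_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the mixed Hodge structure on $H^d(\M_{g,n};\C)$, we have $F^d=H^0(X_{g,n},\omega(D))$. The weights are at most $2d$, and $\mathrm{Gr}^W_{2d}$ has type $(d,d)$. Let $I_{g,n}$ be the summand $I^{d,d}$ of Deligne's splitting \cite[1.2.11]{Deligne}. It lies in $F^d$ and maps isomorphically onto $\mathrm{Gr}^W_{2d}$.

The splitting is functorial and compatible with tensor products. Permutations and residues are morphisms of mixed Hodge structures, the latter up to a Tate twist. This gives the $\gpS_n$-stability and (2).

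The weight spectral sequence identifies $\mathrm{Gr}^W_{2d}H^d$, by iterated residues, with the space of invariant families on the zero-dimensional strata whose residues sum to zero on every one-dimensional stratum. See \cite[3.2]{Deligne}, and \cite{CGP1, CGP2} for stacks. The one-dimensional strata are the F-curves and the strata parametrized by $X_{1,1}$. The former give (a). The latter have a single boundary point, whose graph has a loop, and they give (b).
\end{proof}

\subsection{Auxiliary points}

Let $\pi:X_{g,n+j}\to X_{g,n}$ forget the last $j$ points $z_1,\dots,z_j$, which we call \emph{auxiliary}. Define a map of vector bundles
\begin{gather*}
\kappa:\pi^*(\omega(D)\otimes\E^{\otimes j})\to\omega(D),\\
\theta\otimes\eta_1\otimes\dots\otimes\eta_j\mapsto\pi^*\theta\wedge\eta_1(z_1)\wedge\dots\wedge\eta_j(z_j).
\end{gather*}
Here each $\eta_a$ is lifted locally to a logarithmic $1$-form on the universal curve. The choice of lift does not matter, because $\theta$ has top degree. Write $\tilde s=\kappa(\pi^*s)$.

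Let $D_{ab}$ be the boundary divisor on which the points $a$ and $b$ have collided. We call it a \emph{collision divisor} if at least one of the two points is auxiliary.

\begin{lemma}\label{lem:aux}
The map $\kappa$ vanishes on the collision divisors. The map $s\mapsto\tilde s$ is an isomorphism from $H^0(X_{g,n},\omega(D)\otimes\E^{\otimes j})$ onto the space of sections of $\omega(D)$ on $X_{g,n+j}$ which have zero residue along all collision divisors.
\end{lemma}

\begin{proof}
Let $\mathcal C^j$ be the $j$-fold fiber product of the universal curve over $X_{g,n}$. Let $\mathcal N$ be the tensor product of the pullback of $\omega(D)$ with the relative dualizing sheaves of the $j$ factors. Then
\[
H^0(\mathcal C^j,\mathcal N)=H^0(X_{g,n},\omega(D)\otimes\E^{\otimes j}).
\]

Let $U\subset\mathcal C^j$ be the open substack on which the $z_a$ are smooth points, and either no two of the $n+j$ points coincide, or exactly two coincide and the curve is smooth. The map $X_{g,n+j}\to\mathcal C^j$ is an isomorphism over $U$. On $U$, the bundle $\omega(D)$ of $X_{g,n+j}$ is $\mathcal N$ with simple poles allowed along the collision divisors.

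It follows that $\kappa$ vanishes on these divisors. It also follows that a form without residue along them restricts to a section of $\mathcal N$ on $U$. The complement of $U$ has codimension at least $2$ and $\mathcal C^j$ is Cohen--Macaulay, so this section extends uniquely to $\mathcal C^j$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\tilde\Gamma$ be a trivalent $(g,n+j)$-graph, and let $\Gamma$ be obtained from it by forgetting the auxiliary legs. Then one of the following holds.
\begin{enumerate}
\item The point $C_{\tilde\Gamma}$ lies on a collision divisor, and $\kappa=0$ at this point.
\item The graph $\tilde\Gamma$ is obtained from $\Gamma$ by attaching each auxiliary leg $a$ directly to an edge $e(a)$. At $C_{\tilde\Gamma}$, with respect to the generators $\bigwedge dq_e/q_e$, we have
\[
\kappa(\eta_1\otimes\dots\otimes\eta_j)=\pm\prod_a\res_{e(a)}\eta_a .
\]
\end{enumerate}
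\end{lemma}

\begin{proof}
Suppose that an auxiliary leg is attached to a leg of $\Gamma$, or belongs to a tree with several auxiliary legs. Then some auxiliary leg shares a vertex with another leg, and we are in case (1).

Otherwise, an edge $e$ carrying $t$ auxiliary legs is subdivided into $t+1$ edges, with parameters $q_{e,0},\dots,q_{e,t}$. Up to units, $q_e$ is their product. The local coordinate at the node of the $i$-th auxiliary point on $e$ is, up to a unit, $q_{e,0}\cdots q_{e,i-1}$. This monomial change of variables has determinant $\pm1$. The formula follows, since $\eta$ has leading term $\res_e(\eta)\,dz/z$ at the node.
\end{proof}

\section{The canonical lift of a weight system}\label{sec:lift}

In this section, $m\ge1$ is odd and $j=k+mg$.

\subsection{The subspace $\Eis^{k,m}_{g,n}$}

We view $S^k\E\otimes\lambda^m$ as the image of an idempotent $\varepsilon\in\C\gpS_j$ acting on $\E^{\otimes j}$. This idempotent symmetrizes the first $k$ factors and antisymmetrizes each of the following $m$ blocks of $g$ factors. Define
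\[
\Eis^{k,m}_{g,n}=\{s\in\Omega^{k,m}_{g,n}\mid\tilde s\in I_{g,n+j}\},\qquad \Eis_{g,n}=\Eis^{0,1}_{g,n}.
\]

\begin{theorem}\label{thm:main}
The map $\Res:\Eis^{k,m}_{g,n}\to(J^k_{g,n})^*$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose that $\Res(s)=0$. By \eqref{eq:value}, $s$ vanishes at all graph curves, and hence so does $\tilde s$. Lemma \ref{lem:Deligne}(1) gives $\tilde s=0$, and Lemma \ref{lem:aux} gives $s=0$.

For surjectivity, let $w\in(J^k_{g,n})^*$. Read backwards, \eqref{eq:value} defines a vector $s_\Gamma$ in the fiber of $\omega(D)\otimes S^k\E\otimes\lambda^m$ at each graph curve. By Lemma \ref{lem:or}(1) and the AS relation, $s_\Gamma$ does not depend on the cyclic orders and is invariant under isomorphisms.

On an F-curve with graph $\Gamma'$, the residues at the nodes identify $\E$ with the constant bundle $H_1(\Gamma';\C)$. By Lemma \ref{lem:or}(2), the IHX relation says that the three vectors $s_{\Gamma_i}$ have residues summing to zero. They are therefore the values of a section on this F-curve.

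For a trivalent $(g,n+j)$-graph $\tilde\Gamma$ over $\Gamma$, set $v_{\tilde\Gamma}=\kappa(s_\Gamma)$. We claim that this family is balanced.

The composite of an F-curve of $X_{g,n+j}$ with $\pi$ is either an F-curve of $X_{g,n}$, or a constant map to a graph curve. In both cases the relevant vectors $s_\Gamma$ are the values of a section of the pulled back bundle. Applying $\kappa$ to this section gives (a).

For (b), suppose that $\tilde\Gamma$ has a loop. We may assume that we are in case (2) of Lemma \ref{lem:kappa}. Then $\Gamma$ has a loop which carries no auxiliary leg. The nonzero differential corresponding to this loop has residue zero at every $e(a)$. So the $g$ linear forms $\res_{e(a)}$ in any one block are linearly dependent. There is at least one antisymmetrized block, since $m\ge1$, and hence $v_{\tilde\Gamma}=0$. This proves the claim.

By Lemma \ref{lem:Deligne}(1), the $v_{\tilde\Gamma}$ are the values of a form $\sigma\in I_{g,n+j}$. The residue of $\sigma$ along a collision divisor lies in $I_{g,n+j-1}$, by Lemma \ref{lem:Deligne}(2). Its values at graph curves are values of $\sigma$ on that divisor, and these vanish because $\kappa$ does. So the residue is zero. By Lemma \ref{lem:aux}, we have $\sigma=\tilde s$ for a section $s$ of $\omega(D)\otimes\E^{\otimes j}$.

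The edges $e(1),\dots,e(j)$ in Lemma \ref{lem:kappa}(2) can be chosen arbitrarily, and the forms $\res_e$ span the dual of $\E|_{C_\Gamma}$. Hence the value of $s$ at $C_\Gamma$ is $s_\Gamma$.

Finally, $s\mapsto\tilde s$ is $\gpS_j$-equivariant up to the sign character, and $I_{g,n+j}$ is $\gpS_j$-stable. So $\varepsilon s\in\Eis^{k,m}_{g,n}$. As $\varepsilon s_\Gamma=s_\Gamma$, we obtain $\Res(\varepsilon s)=w$.
\end{proof}

For $g\ge2$, the line bundle $\omega(2D)\otimes\lambda^{-13}$ on $X_{g,0}$ is trivial \cite{Mumford, HarrisMumford}. Fix a nowhere vanishing section $\mu$, the \emph{Mumford form}. Multiplication by $\mu$ identifies the Teichm\"uller modular forms of weight $(k,h)$ which vanish on $D$ with $\Omega^{k,h-13}_{g,0}$. We obtain the following from \eqref{eq:hair} and Theorem \ref{thm:main}.

\begin{corollary}\label{cor:knots}
Let $g\ge2$ and let $h\ge14$ be even. Then $F\mapsto\Res(F\mu)$ maps the Teichm\"uller modular forms of weight $(k,h)$ which vanish on $D$ onto $B_{g,k}^*$. It is an isomorphism on the subspace $\mu^{-1}\Eis^{k,h-13}_{g,0}$.
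\end{corollary}

\begin{example}
On $X_{1,1}$ we have $\omega(D)\cong\lambda^2$. So $\Omega^{k,m}_{1,1}$ is the space of elliptic modular forms of weight $k+m+2$, and $\Res$ is the constant term. The space $J^k_{1,1}$ has dimension one for odd $k$ and is zero for even $k$. For $m\geq1$, the weight system lifts to the Eisenstein series, which explains our notation. For $k=1$ and $m=-1$ it does not lift, as there is no nonzero modular form of weight $2$. So the hypothesis $m\ge1$ cannot be dropped.

In genus two, $B_{2,0}$ is spanned by the theta graph, and the lift of weight $14$ is a multiple of $E_4\chi_{10}$.
\end{example}

\subsection{Gluing}

The pullback of $\lambda$ to $X_{g_1,n_1+1}\times X_{g_2,n_2+1}$ is $\lambda\boxtimes\lambda$. Its pullback to $X_{g-1,n+2}$ is identified with $\lambda$ by the residue at the node. The Poincar\'e residue therefore gives maps
\[
r:\Omega^{0,1}_{g,n}\to\Omega^{0,1}_{g-1,n+2},\qquad
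r:\Omega^{0,1}_{g,n}\to\Omega^{0,1}_{g_1,n_1+1}\otimes\Omega^{0,1}_{g_2,n_2+1}.
\]
For $w\in J_{g,n}^*$, let $\Eis(w)\in\Eis_{g,n}$ be its lift. We use the same notation for tensor products.

\begin{theorem}\label{thm:gluing}
In both cases we have $r(\Eis(w))=\pm\Eis(w\circ\gl)$, with a sign independent of $w$.
\end{theorem}

\begin{proof}
Let $s=\Eis(w)$. By \eqref{eq:value} and Lemma \ref{lem:or}(3), we have $\Res(r(s))=\pm w\circ\gl$. By Theorem \ref{thm:main}, it suffices to show that $r(s)$ lies in the canonical subspace. By Lemma \ref{lem:Deligne}(2), this will follow if $\widetilde{r(s)}$ is a multiple of a residue of $\tilde s$.

Choose a local basis $\eta_1,\dots,\eta_g$ of $\E$, and let $q$ be the smoothing parameter of the node. Up to a constant,
\[
\tilde s=\frac{dq}{q}\wedge\theta\wedge\det\bigl(\eta_a(z_b)\bigr)_{a,b\le g}
\]
for a logarithmic form $\theta$ of degree $d-1$.

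In the separating case, choose the basis adapted to the two components. Take the residue along the divisor on which $z_1,\dots,z_{g_1}$ lie on the first component and the other auxiliary points lie on the second. There the matrix is block diagonal, and the residue is a nonzero multiple of $\widetilde{r(s)}$.

In the nonseparating case, choose the basis so that $\eta_g$ has residue $1$ at the node and the other $\eta_a$ have residue $0$. Consider the stratum of codimension two on which $z_g$ lies on a rational curve inserted at the node. There $q=q'q''$, and $\eta_g(z_g)$ has leading term $\pm dq'/q'$. The double residue of $\tilde s$ is a nonzero multiple of
\[
\theta\wedge\det\bigl(\eta_a(z_b)\bigr)_{a,b<g},
\]
and so of $\widetilde{r(s)}$.
\end{proof}

Apply the lift to the weight system $J_{g,n}\to(\g^*)^{\otimes n}$ of a metric Lie algebra $\g$. This weight system turns gluing into contraction with the Casimir element, so we obtain the following.

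\begin{corollary}\label{cor:Lie}
A finite-dimensional metric Lie algebra $\g$ determines canonical forms
\[
s^\g_{g,n}\in H^0(X_{g,n},\omega(D)\otimes\lambda)\otimes(\g^*)^{\otimes n}\qquad(2g-2+n>0),
\]
with $s^\g_{0,3}(x,y,z)=\pm([x,y],z)$. Up to sign, the residue of $s^\g_{g,n}$ along a boundary divisor is the contraction, with the Casimir element, of the forms attached to the normalization.
\end{corollary}

\subsection{Homology}

\begin{corollary}\label{cor:homology}
The composite
\[
J^k_{g,n}\xrightarrow{\ \alpha\ }H_d(\HH^n_g;S^kL\otimes\Lambda^gL)\to H_d(\Mod^n_g;S^kH\otimes\Lambda^gH)
\]
is injective.
\end{corollary}

\begin{proof}
Taking all periods, divided by $2\pi i$, embeds $\E$ into the flat bundle $H^*\otimes\mathcal O$. So a section $s\in\Omega^{k,1}_{g,n}$ is a closed form with values in $(S^kH\otimes\Lambda^gH)^*$, and defines a cohomology class of $\Mod^n_g$. This class restricts to $[s]$. Hence an element of the kernel is annihilated by every $\Res(s)$, and it is zero by Theorem \ref{thm:main}.
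\end{proof}

\section{Siegel cusp forms and simply laced Lie algebras}\label{sec:Siegel}

We now compute the weight system of a Siegel cusp form. Let $g\ge2$.

\subsection{The full rank part of a Lie algebra weight system}

Let $R$ be a simply laced root lattice of rank $g$, with roots of norm $2$. Let $\g_R=\bigoplus_{\beta\in R}\g_\beta$ be its Lie algebra, with the corresponding invariant form.

Let $\Gamma$ be a Jacobi diagram without legs, and $P:H^1(\Gamma;\Z)\to R$ a homomorphism. Put the tensor $([x,y],z)$ on each vertex. On each directed edge $e$, put the component of the Casimir element in $\g_{P(e)}\otimes\g_{-P(e)}$. Let $W(\Gamma,P)$ be the full contraction. The sum of $W(\Gamma,P)P(x)$ over all $P$ is the usual weight system of $\g_R$ on $B_{g,k}$, restricted to the Cartan subalgebra. Its \emph{full rank part} is
\[
W_R(\Gamma,x)=\sum_{P\text{ an isomorphism}}W(\Gamma,P)\,P(x)\ \in\ S^k(R\otimes\C).
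\]
It vanishes if $R$ is reducible, because $\Gamma$ is connected.

Let $F$ be a Siegel cusp form of degree $g$ with values in $S^k\otimes\det^h$, where $h$ is even. In the trivialization of Section \ref{sec:Res}, it has a Fourier expansion
\[
F=\sum_Qa(Q)\exp\Bigl(\pi\sqrt{-1}\sum_{i,j}Q_{ij}\tau_{ij}\Bigr),\qquad a(Q)\in(S^kL)^*.
\]
Here $Q$ runs over the positive definite even forms on the integral lattice of $L$. Since $h$ is even, $a$ is $\mathrm{GL}_g(\Z)$-equivariant. It therefore assigns to each lattice $R$ as above an $\Aut(R)$-invariant linear form $a(R)$ on $S^k(R\otimes\C)$.

\begin{theorem}\label{thm:Siegel}
There is a constant $c_g\ne0$, depending only on $g$ and the normalization of $\mu$, such that
\[
\Res(F\mu)=c_g\sum_R\frac{1}{|\Aut(R)|}\,a(R)\circ W_R,
\]
where $R$ runs over the irreducible simply laced root lattices of rank $g$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:Siegel}}

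Choose a spanning tree of $\Gamma$, and direct the remaining edges $e_1,\dots,e_g$. They form a basis of $H^1(\Gamma;\Z)$. Cutting them gives a Jacobi diagram $t$ which is a tree with $2g$ legs.

Near the stratum $\M_{0,2g}$ of irreducible rational curves with $g$ nodes, we use Schottky coordinates. These are the multipliers $q_i$ of the generators, and their fixed points $a_i,b_i$ modulo $\mathrm{PGL}_2$. The periods satisfy \cite{MD}
\[
e^{2\pi\sqrt{-1}\tau_{ii}}=q_i(1+O(q)),\qquad
e^{2\pi\sqrt{-1}\tau_{ij}}=u_{ij}+O(q)\quad(i\ne j),
\]
where
\[
u_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}.
\]
Near a deeper stratum, $q_i$ is a unit times the product of the smoothing parameters of the edges on the $i$-th cycle. So the abelian cycle of $\Gamma$ is represented by the product of the torus $|q_i|=\epsilon$ with the torus $T_t\subset\M_{0,2g}$ of the tree $t$.

Since $F$ is a cusp form, we have
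\begin{equation}\label{eq:F}
F=q_1\cdots q_g\Bigl(\sum_{Q_{11}=\dots=Q_{gg}=2}a(Q)\prod_{i<j}u_{ij}^{Q_{ij}}+O(q)\Bigr).
\end{equation}

We next show that, for a constant $c\neq0$,
\begin{equation}\label{eq:mu}
\mu=\prod_i\frac{dq_i}{q_i^2}\wedge\bigl(c\,\nu+O(q)\bigr),\qquad
\nu=\frac{1}{\operatorname{vol}\mathrm{PGL}_2}\prod_i\frac{da_i\,db_i}{(a_i-b_i)^2}.
\end{equation}
The leading coefficient of $\mu$ is $\nu$ times a unit on $\M_{0,2g}$. Consider a boundary divisor of $X_{0,2g}$ with smoothing parameter $y$, which separates $a_i$ from $b_i$ for exactly $l$ indices $i$. Suppose that one side contains $l+2l'$ points. Along this divisor $\nu$ behaves as
\[
y^{l+2l'-2}\,y^{-2l'}\,dy=y^{l-2}\,dy,
\]
while $\prod dq_i/q_i^2$ contributes $y^{-l}$. The product has a double pole, as $\mu$ does. So the unit has no zero or pole on $X_{0,2g}$, and it is constant.

Combining \eqref{eq:F} and \eqref{eq:mu}, we see that $\Res(F\mu)(\Gamma,x)$ is a fixed nonzero constant times
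\begin{equation}\label{eq:period}
\sum_{Q_{11}=\dots=Q_{gg}=2}a(Q)(x)\int_{T_t}\prod_{i<j}u_{ij}^{Q_{ij}}\,\nu .
\end{equation}
Lemma \ref{lem:or}(3) shows that the orientation sign involved depends only on $g$.

For each $Q$ in this sum, the lattice is generated by vectors of norm $2$. So $Q$ is the pullback of the form of a root lattice $R$ under an isomorphism $P$, unique up to $\Aut(R)$, and the $\beta_i=P(e_i)$ are roots. Choose $E_{\pm\beta_i}\in\g_{\pm\beta_i}$ with $(E_{\beta_i},E_{-\beta_i})=1$. By the Frenkel--Kac construction \cite{FK}, the correlation function of the level one currents is
\[
\bigl\langle E_{\beta_1}(a_1)E_{-\beta_1}(b_1)\cdots E_{\beta_g}(a_g)E_{-\beta_g}(b_g)\bigr\rangle
=\prod_i(a_i-b_i)^{-2}\prod_{i<j}u_{ij}^{Q_{ij}}.
\]
The cocycle signs cancel, because the roots occur in opposite pairs.

We claim the following, for any $x_1,\dots,x_N\in\g_R$ and any tree $t$ with $N$ legs. The integral over $T_t$ of
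\[
\langle x_1(z_1)\cdots x_N(z_N)\rangle\,dz_1\cdots dz_N/\operatorname{vol}\mathrm{PGL}_2
\]
is $\pm(2\pi\sqrt{-1})^{N-3}$ times the value of $t$ on $x_1,\dots,x_N$, with a sign depending only on $N$.

Both sides satisfy the AS and IHX relations, the first by Lemma \ref{lem:alpha}. So it suffices to treat the trees $([\cdots[[x_1,x_2],x_3],\dots,x_{N-1}],x_N)$ and their relabelings. Fix $z_1,z_{N-1},z_N$, and integrate $z_2,z_3,\dots,z_{N-2}$ in turn over circles of increasing radii around $z_1$. Each step applies a bracket, by the formula
\[
\operatorname*{res}_{z=z_1}\,x(z)x'(z_1)\,dz=[x,x'](z_1).
\]
We end with the three-point function, whose coefficient is $([-,-],-)$. A relabeling multiplies both $dz_1\cdots dz_N$ and $o(t)$ by its sign, so the overall sign is the same for all these trees. This proves the claim.

Hence the integral in \eqref{eq:period} is a fixed constant times $W(\Gamma,P)$. Conversely, if $P$ is an isomorphism and some $P(e_i)$ is not a root, then $W(\Gamma,P)=0$. Each $Q$ corresponds to $|\Aut(R)|$ isomorphisms $P$, and reducible lattices contribute zero. Summing over $P$ gives the formula. \qed

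\begin{remark}
For $k=0$, Theorem \ref{thm:Siegel} shows that the Siegel cusp forms of all even weights together give at most three independent weight systems in each loop order. Moreover, there is no nonzero scalar Siegel modular form of weight $14$ and degree $g\ge29$, since a singular weight must be divisible by $4$ \cite{Freitag}. So for $g\geq 29$, no nonzero scalar form of weight $14$ in Corollary \ref{cor:knots} comes from a Siegel modular form.
\end{remark}

\section{Perspectives}\label{sec:persp}

The results above do not compute the spaces $B_{g,k}$, and they do not settle the orientation problem. They also leave open the stability question of \cite[Section 7]{Katada}: the classes of Theorem \ref{thm:D} have degree $3g-3+n$, and their coefficients depend on $g$.

They do suggest a way to look for weight systems which are not of Lie type. By \eqref{eq:value}, a section of $S^k\E\otimes\lambda^h(-D)$ with $h$ even gives a nonzero weight system as soon as it is nonzero at one graph curve. No lower bound on $h$ is needed for this. Covariants of canonical curves are natural candidates, and one with $k$ odd would show that Vassiliev invariants detect orientation.

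For odd $h$, the same construction gives weight systems for graphs oriented by an ordering of their edges. The divisor of curves of genus $10$ on K3 surfaces has class $7\lambda-\delta_0-\cdots$ \cite{FP}, and its equation vanishes on all of $D$. We ask whether its leading coefficients give a nonzero top degree class of the even graph complex in loop order ten.

\end{document}
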